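\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\fraku}{\mathfrak{u}}
\newcommand{\lc}{\lfloor}
\newcommand{\rc}{\rfloor}

\begin{document}

\title[A short proof of the Gao-Guo criterion]{Operator identities, Gr\"obner-Shirshov bases and a short proof of the Gao-Guo criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In their work on Rota's Classification Problem, Gao and Guo gave two conditions under which a multilinear operated polynomial identity is Gr\"obner-Shirshov. We prove their criterion in about a page, directly from the definition of a Gr\"obner-Shirshov basis. The first condition makes any two occurrences of the same leading monomial interchangeable, and a single multilinear expansion then disposes of the including compositions. The proof uses no induction and no confluence theory, and it shows that the normal form hypothesis of the criterion can be dropped.
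\end{abstract}

\subjclass[2020]{16W99, 16Z10, 16S15, 13P10}
\keywords{Rota's Classification Problem, operator identities, Gr\"obner-Shirshov bases, term rewriting systems, bracketed words}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Rota~\cite{Ro} asked which algebraic identities a linear operator on an associative algebra can satisfy. Typical identities are
\begin{align*}
\text{Derivation}\quad & d(xy)=d(x)y+xd(y),\\
\text{Rota-Baxter operator}\quad & P(x)P(y)=P(xP(y)+P(x)y+\lambda xy),\\
\text{Modified Rota-Baxter operator}\quad & P(x)P(y)=P(xP(y)+P(x)y)+\lambda xy.
\end{align*}
Gao and Guo~\cite{GG} made the question precise by viewing such an identity as an element of a free operated algebra, called an operated polynomial identity (OPI), and asking when its substitution instances form a Gr\"obner-Shirshov basis. When they do, the free algebras satisfying the identity have explicit linear bases. See~\cite{GGZ} for a survey.

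The main theorem of~\cite{GG} is a criterion for a multilinear OPI to have this property. It requires that overlaps of leading monomials be joinable, and that a leading monomial properly contained in another be a subword of one of the substituted arguments. Our purpose is to give a short proof of this criterion.

\subsection{The criterion in special cases}
Bokut, Chen and Qiu~\cite{BCQ} obtained Gr\"obner-Shirshov bases for Rota-Baxter and differential algebras. The families of differential type and Rota-Baxter type OPIs were treated in~\cite{GSZ} and~\cite{GGSZ}, and further identities were later checked one at a time, for instance in~\cite{WZG}.

A recurring step in such verifications is to expand in two ways an instance of the identity that has a reducible argument. This is the linear form of the variable overlap case of the Knuth-Bendix critical pair lemma~\cite[Section~6.2]{BN}. It also underlies the nested case of the proof in~\cite{GG}. The version closest to ours is that of Qi, Qin, Wang and Zhou~\cite[proof of Theorem~5.9]{QQWZ}, who apply it to compositions between an OPI and a relation of a base algebra. In their theorem, the Gr\"obner-Shirshov property of the OPI is a hypothesis.

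\subsection{The criterion in the general case}
The only proof of the general criterion that we know of is the original one~\cite[Section~4.2]{GG}. It converts the assertion into the convergence of a rewriting system through the Composition-Diamond Lemma, and reduces convergence to local base-confluence through Newman's lemma and a refinement of it. It then takes a minimal counterexample, constructs a confluent subsystem below it, and reaches a contradiction for each of the three relative locations of subwords classified in~\cite{GZ}.

We need none of these tools. Like Bergman~\cite{Ber}, we compute modulo the span of the relations lying below a given word $w$. The standard proof of the Composition-Diamond Lemma shows that, for a Gr\"obner-Shirshov basis, any two reductions of $w$ agree modulo this span~\cite[Lemma~3.1]{BCQ}. Our observation is that we only need to compare two reductions by \emph{the same} relation. Two occurrences of one word cannot be properly nested, so this comparison follows from the overlap condition alone (Lemma~\ref{lem:same}). The expansion mentioned above then settles all the remaining compositions at once.

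Section~\ref{sec:def} collects the definitions. Section~\ref{ss:state} states the criterion and gives an example, and Section~\ref{ss:proof} contains the whole proof.

\smallskip
\noindent
{\bf Notations.} The base field is $\bfk$, and $\bfk Y$ is the vector space with basis $Y$. Numbered references to~\cite{GG} follow its arXiv version.

\section{Operated polynomial identities and Gr\"obner-Shirshov bases}\label{sec:def}

\subsection{Operated polynomial identities}
Let $Z$ be a set. A string in the alphabet $Z\sqcup\{\lc,\rc\}$ is {\bf balanced} if it has equally many left and right brackets and none of its prefixes has more right brackets than left ones. The balanced strings, also called {\bf bracketed words}, form a monoid $\frakM(Z)$ under concatenation, with the empty string $1$ as identity. This is the Motzkin word description of the free operated monoid~\cite{Gop}. As a monoid, $\frakM(Z)$ is free on $Z\sqcup\lc\frakM(Z)\rc$, and the number $|w|$ of factors of $w$ is its {\bf breadth}. The operator $w\mapsto\lc w\rc$ extends linearly to the algebra $\bfk\frakM(Z)$.

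Counting brackets gives two facts.
\begin{itemize}
\item[(B1)] A balanced string stays balanced when a balanced substring is replaced by another balanced string, possibly empty.
\item[(B2)] A string that is both a prefix and a suffix of a balanced string is balanced. Indeed, being a suffix, it has at least as many right brackets as left ones.
\end{itemize}

A {\bf $\star$-word} is an element $q=\alpha\star\beta$ of $\frakM(Z\sqcup\{\star\})$ in which $\star$ occurs exactly once. The strings $\alpha$ and $\beta$ need not be balanced. For $h\in\bfk\frakM(Z)$, put $q|_h:=\alpha h\beta$, expanded linearly in $h$. A bracketed word $u$ is a {\bf subword} of $w$ if $w=q|_u$ for some $\star$-word $q$.

\begin{defn}
A {\bf multilinear OPI} is an element
\[
\phi=\sum_p c_p\,p\in\bfk\frakM(\{x_1,\dots,x_k\}),\qquad k\geq1,\quad c_p\in\bfk\setminus\{0\},
\]
each of whose monomials $p$ contains every $x_i$ exactly once. For $\fraku=(u_1,\dots,u_k)$, we write $p(\fraku)$ and $\phi(\fraku)$ for the results of substituting $u_i$ for $x_i$.
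\end{defn}

\subsection{Rewriting systems and Gr\"obner-Shirshov bases}
A {\bf monomial order} is a well-order on $\frakM(Z)$ such that $u<v$ implies $q|_u<q|_v$ for every $\star$-word $q$. Fix one, and write $\bar h$ for the largest monomial of a nonzero $h\in\bfk\frakM(Z)$.

Let $S=S_\phi(Z)$ be the set of nonzero elements $\phi(\fraku)$, $\fraku\in\frakM(Z)^k$, each divided by its leading coefficient. For $s\in S$ put $R(s):=\bar s-s$, so that all monomials of $R(s)$ are smaller than $\bar s$.

A {\bf rewriting step} replaces $h$ by $h-\mu\,q|_s$, where $s\in S$ and $q|_{\bar s}$ occurs in $h$ with coefficient $\mu\neq0$. We write $h\downarrow h'$ if finitely many steps take $h$ and $h'$ to a common element.

For $w\in\frakM(Z)$, let
\[
J_w:=\operatorname{span}_\bfk\{\,q|_s \mid s\in S,\ q\text{ a $\star$-word},\ q|_{\bar s}<w\,\}.
\]
Its elements are called {\bf trivial modulo $(S,w)$}. Since the order is monomial,
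\begin{equation}\label{eq:context}
h\in J_w\ \Longrightarrow\ q|_h\in J_{q|_w}\quad\text{for every $\star$-word } q.
\end{equation}

\begin{defn}\label{def:gs}
The set $S$ is a {\bf Gr\"obner-Shirshov basis} if, for all $f,g\in S$, the following elements lie in $J_w$:
\begin{itemize}
\item the {\bf intersection compositions} $fc-ag$, where $a,c\in\frakM(Z)$, $w=\bar fc=a\bar g$ and $\max\{|\bar f|,|\bar g|\}<|w|<|\bar f|+|\bar g|$;
\item the {\bf including compositions} $f-q|_g$, where $w=\bar f=q|_{\bar g}$.
\end{itemize}
The OPI $\phi$ is {\bf Gr\"obner-Shirshov} if, for every set $Z$, the set $S_\phi(Z)$ is a Gr\"obner-Shirshov basis for some monomial order on $\frakM(Z)$.
\end{defn}

\section{A sufficient condition for Gr\"obner-Shirshov OPIs}

\subsection{Statement of the criterion and an example}\label{ss:state}
In~\cite[Section~4]{GG}, the OPI is written as $\phi=\bar\phi-R(\phi)$ before an order is chosen, and the order is understood to respect this splitting term by term:
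\begin{equation}\label{eq:conv}
p(\fraku)<\bar\phi(\fraku)\quad\text{for all monomials $p$ of $R(\phi)$ and all }\fraku.
\end{equation}
This convention is carried by the notation there and is not listed as a condition. The proof in~\cite[Section~4.2]{GG} uses it in this form, both when $R(\phi(\fraku))$ is expanded before Case~I and again in Case~III. We retain only the following consequence of it:
\begin{equation}\label{eq:top}
p(\fraku)\leq\bar{\phi(\fraku)}\quad\text{for all monomials $p$ of $\phi$, whenever }\phi(\fraku)\neq0.
\end{equation}
Thus the monomial of $\phi$ that leads may vary with $\fraku$, as it does for $\lc x_1\rc\lc x_2\rc-\lc x_2\rc\lc x_1\rc$. Orders violating~\eqref{eq:top} are treated neither in~\cite{GG} nor here.

\begin{theorem}\label{thm:main}
Let $\phi$ be a multilinear OPI, let $Z$ be a set and put $S=S_\phi(Z)$. Let $\leq$ be a monomial order on $\frakM(Z)$, subject to~\eqref{eq:top}, with the following two properties.
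\begin{enumerate}
\item\label{it:a} If $f,g\in S$ satisfy $\bar f=ab$ and $\bar g=bc$ with $a,b,c\in\frakM(Z)$, then $R(f)c\downarrow aR(g)$.
\item\label{it:b} If $\phi(\fraku)\neq0$ and $\bar{\phi(\fraku)}=q|_{\bar g}$ with $g\in S$ and $q\neq\star$, then $\bar g$ is a subword of some $u_i$.
\end{enumerate}
Then $S$ is a Gr\"obner-Shirshov basis. In particular, if such an order exists for every set $Z$, then $\phi$ is Gr\"obner-Shirshov.
\end{theorem}

The last sentence contains~\cite[Theorem~4.1]{GG}, which assumes in addition that $R(\phi)$ is in $\phi$-normal form. Before proving the theorem in Section~\ref{ss:proof}, we record three remarks on the proof and an example.

\begin{remark}\label{re:weak}
Condition~(\ref{it:a}) enters only through its consequence $fc-ag\in J_{abc}$ (Lemma~\ref{lem:overlap}), and may be replaced by it. For $b=1$ this consequence is automatic, since $f\bar g-\bar fg=fR(g)-R(f)g$.
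\end{remark}

\begin{remark}
Condition~(\ref{it:b}) provides an occurrence of $\bar g$ inside $u_i$, but does not say that it is the occurrence marked by $q$. The two are tacitly identified in Case~III of~\cite[Section~4.2]{GG}. Lemma~\ref{lem:same} makes this identification unnecessary.
\end{remark}

\begin{remark}
For differential type OPIs, one substitutes only words $u_i\neq1$, as in~\cite[Example~4.4]{GG}. The theorem and its proof hold verbatim with this restriction. The only new arguments formed in the proof contain a monomial of an element of $S$ as a subword, and these monomials are then different from $1$.
\end{remark}

\begin{exam}{\bf (Modified Rota-Baxter OPI)}
We recover~\cite[Theorem~4.6]{GG}. Put $x*y:=x\lc y\rc+\lc x\rc y$ and
\[
\phi(x_1,x_2)=\lc x_1\rc\lc x_2\rc-\lc x_1*x_2\rc-\lambda x_1x_2,\qquad\lambda\in\bfk.
\]
Well-order the alphabet $Z\sqcup\{\lc,\rc\}$ with $\lc$ as its least symbol, and compare strings first by length and then lexicographically. This is a monomial order, and
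\begin{equation}\label{eq:mrb}
uv,\quad \lc u\lc v\rc\rc,\quad \lc\lc u\rc v\rc\ <\ \lc u\rc\lc v\rc\qquad\text{for all }u,v\in\frakM(Z).
\end{equation}
Hence~\eqref{eq:conv} holds. So does~(\ref{it:b}), because a proper subword of $\lc u\rc\lc v\rc$ of breadth two lies in $u$ or in $v$.

By Remark~\ref{re:weak}, it remains to consider $\bar f=ab$ and $\bar g=bc$ with $b\neq1$. Either $a=c=1$ and $f=g$, or $abc=\lc u\rc\lc v\rc\lc t\rc$ for some $u,v,t\in\frakM(Z)$. In the latter case, direct expansion gives
\begin{align*}
fc-ag&=\phi(u,v)\lc t\rc-\lc u\rc\phi(v,t)\\
&=\phi(u,v*t)-\phi(u*v,t)+\lc\phi(u,v)\,t\rc-\lc u\,\phi(v,t)\rc,
\end{align*}
and the four terms in the last line lie in $J_{abc}$ by~\eqref{eq:mrb}. Thus $\phi$ is Gr\"obner-Shirshov.
\end{exam}

\subsection{The proof of Theorem~\ref{thm:main}}\label{ss:proof}
We keep the hypotheses of the theorem.

\begin{lemma}\label{lem:overlap}
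If $f,g\in S$ satisfy $\bar f=ab$ and $\bar g=bc$ with $a,b,c\in\frakM(Z)$, then $fc-ag\in J_{abc}$.
\end{lemma}

\begin{proof}
Put $w=abc$. If all monomials of $h$ are smaller than $w$, then a rewriting step subtracts from $h$ a multiple of some $q|_s$ with $q|_{\bar s}<w$. So it preserves the class of $h$ modulo $J_w$, and all monomials remain smaller than $w$. This applies to $R(f)c$ and $aR(g)$, which rewrite to a common element by~(\ref{it:a}). Hence $fc-ag=aR(g)-R(f)c\in J_w$.
\end{proof}

\begin{lemma}\label{lem:same}
If $g\in S$ and $q|_{\bar g}=q'|_{\bar g}=w$, then $q|_g\equiv q'|_g \pmod{J_w}$.
\end{lemma}

\begin{proof}
The two occurrences of $\bar g$ in the string $w$ have the same length. After exchanging $q$ and $q'$ if necessary, we are therefore in one of two cases.

\smallskip
\noindent{\bf Case 1.} They are disjoint: $q=\alpha\star\beta\,\bar g\,\gamma$ and $q'=\alpha\,\bar g\,\beta\star\gamma$ for some strings $\alpha,\beta,\gamma$. Substituting $\bar g=g+R(g)$, we get
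\[
q|_g-q'|_g=\alpha\,g\,\beta\,R(g)\,\gamma-\alpha\,R(g)\,\beta\,g\,\gamma.
\]
For each monomial $r$ of $R(g)$, the strings $\alpha\star\beta r\gamma$ and $\alpha r\beta\star\gamma$ are $\star$-words by~(B1). Inserting $\bar g$ in them gives $q'|_r<w$ and $q|_r<w$. So the right-hand side lies in $J_w$.

\smallskip
\noindent{\bf Case 2.} They overlap or coincide: $\bar g=ab=bc$, $q=\alpha\star c\gamma$ and $q'=\alpha a\star\gamma$ for some strings $a,b,c,\alpha,\gamma$. By~(B2), $b$ is balanced. By~(B1), so are $a$ and $c$, and $e:=\alpha\star\gamma$ is a $\star$-word with $e|_{abc}=w$. Lemma~\ref{lem:overlap} and~\eqref{eq:context} now give $q|_g-q'|_g=e|_{gc-ag}\in J_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In an intersection composition we have $\bar fc=a\bar g$ and $|a|<|\bar f|$, so $\bar f=ab$ and $\bar g=bc$ for some $b\in\frakM(Z)$. Thus Lemma~\ref{lem:overlap} covers the intersection compositions. With $a=c=1$, it also covers the including compositions with $q=\star$.

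Now let $f-q|_g$ be an including composition with $q\neq\star$ and $w=\bar f=q|_{\bar g}$. Write $\phi(\fraku)=\mu f$, where $\mu\neq0$ is the coefficient of $w$ in $\phi(\fraku)$. By~(\ref{it:b}), $u_i=e|_{\bar g}$ for some $i$ and some $\star$-word $e$. Let $\fraku[h]$ be the tuple $\fraku$ with $u_i$ replaced by $e|_h$. By multilinearity, $q_p:=p(\fraku[\star])$ is a $\star$-word for each monomial $p$ of $\phi$, and
\[
\phi(\fraku[h])=\sum_p c_p\,q_p|_h\quad\text{for all }h\in\bfk\frakM(Z).
\]
Moreover, $q_p|_{\bar g}=p(\fraku)\leq w$ by~\eqref{eq:top}. Taking $h=\bar g=g+R(g)$ yields
\begin{equation}\label{eq:key}
\mu f=\sum_p c_p\,q_p|_g+\phi\bigl(\fraku[R(g)]\bigr).
\end{equation}

The last term is a linear combination of elements $\phi(\fraku[r])$ with $r<\bar g$. Each of these is a scalar multiple of an element of $S$, and its monomials are among the words $q_p|_r<q_p|_{\bar g}\leq w$. So the last term lies in $J_w$.

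In the sum, $q_p|_g\in J_w$ when $p(\fraku)<w$, and $q_p|_g\equiv q|_g\pmod{J_w}$ when $p(\fraku)=w$, by Lemma~\ref{lem:same}. The coefficients $c_p$ with $p(\fraku)=w$ add up to $\mu$. Hence~\eqref{eq:key} reads $\mu f\equiv\mu\,q|_g\pmod{J_w}$, and so $f-q|_g\in J_w$.
\end{proof}

\end{document}
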